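\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{def1}{Definition}

\title{Contact process under renewals:\\ extinction by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fontes, Mountford and Vares proved that the renewal contact process on $\IZ$ has a positive critical value if the interarrival distribution has decreasing hazard rate and a finite moment of some order $\alpha>1$. Their proof and the later extensions of it proceed by multiscale renormalization. We give a short direct proof, made of two first moment bounds and the Borel--Cantelli lemma. It works in every dimension and does not use the assumption on the hazard rate.
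\end{abstract}

\section{Introduction}
\label{sec;1}

This note gives an elementary proof of the main theorem of \cite{FMV}, which concerns the renewal contact process introduced in \cite{FMMV}. In this model an infection passes between neighbouring sites of $\IZ^d$ at rate $\lambda$, as in the Harris contact process, but each site is cured at the points of a renewal process.

Let $\mu$ be a probability measure on $(0,\infty)$ and let $|\cdot|$ be the $\ell_1$-norm. To each site $x\in\IZ^d$ attach a renewal process $\cR_x=\{S_{x,m}\colon m\ge1\}$, where $S_{x,m}$ is the $m$-th partial sum of an i.i.d.\ sequence with law $\mu$. To each ordered pair of neighbours $(x,y)$ attach a Poisson process $N_{x,y}$ of rate $\lambda$. These processes are mutually independent. A {\it path} from $(0,0)$ to $(y,t)$ is a c\`adl\`ag function $\gamma\colon[0,t]\to\IZ^d$, with $\gamma(0)=0$ and $\gamma(t)=y$, such that

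\smallskip
(i) $u\notin\cR_{\gamma(u)}$ for every $u\in[0,t]$;

(ii) if $\gamma(u-)\ne\gamma(u)$, then these sites are neighbours and $u\in N_{\gamma(u-),\gamma(u)}$.
\smallskip

\noindent All paths in this note start at $(0,0)$. The infected set $\xi_t$ consists of the sites $y$ for which there is a path to $(y,t)$. The extinction time and the critical value are
$$
\tau^0=\inf\{t\colon \xi_t=\emptyset\},\qquad
\lambda_c=\inf\{\lambda\colon P(\tau^0=\infty)>0\}.
$$

It was shown in \cite{FMMV} that $\lambda_c=0$ when the tail of $\mu$ is heavier than $t^{-\alpha}$ for some $\alpha<1$, under some regularity conditions. In the other direction, Theorem~1 of \cite{FMV} obtains $\lambda_c>0$ from a finite second moment, by a branching argument. Theorem~2 of \cite{FMV}, the main result of that paper, lowers the order of the moment to any $\alpha>1$, provided that $d=1$ and that $\mu$ has a density with decreasing hazard rate. It is a special case of the statement that we prove here.

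\begin{thm}
\label{thm1}
Let $d\ge1$ and suppose that $\int t^\alpha\mu(dt)<\infty$ for some $\alpha>1$. Then the renewal contact process on $\IZ^d$ has $\lambda_c>0$.
\end{thm}

\noindent{\bf Remark.} The statement of Theorem~\ref{thm1} is known, and our contribution is the proof. Fontes, Mountford, Ungaretti and Vares \cite{FMUV} established it under the weaker hypothesis $\int_1^\infty t\,e^{\theta\sqrt{\log t}}\mu(dt)<\infty$, with $\theta$ large enough in terms of $d$. We do not recover that refinement.

\medskip

The proof in \cite{FMV} joins crossings of space-time rectangles by means of planarity and an FKG inequality, and then runs a recursion over scales. The simpler proof in \cite{FMUV}, recast by Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV}, dispenses with the first two tools but is still a renormalization. It shows that a spatial or temporal half-crossing of a box forces two half-crossings at the previous scale. It then decouples these, uniformly over the starting times of the renewal processes, and solves the resulting recursion along suitably tuned scales. The argument below has no boxes, no crossing events and no relation between different scales.

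Our method is borrowed from the theory of greedy lattice animals of Cox, Gandolfi, Griffin and Kesten \cite{CGGK}; see also Martin \cite{M}. There one bounds the weight that a path can collect by sorting the weights according to size and estimating each size separately. Gou\'er\'e and Marchand \cite{GM} used greedy paths in a related spirit to control a growth model with unbounded radii. We need no result from these papers. What we add is a notion of length for infection paths that makes this method applicable.

\medskip

\noindent{\it Outline of the proof.}
Fix a small $\delta>0$, and let each stay of duration $s$ at a site contribute $1+s^\delta$ to the length of a path. The length is then comparable to the number of jumps, unless there is a dyadic scale $L$ at which stays longer than $2L$ are frequent, meaning at least one per $L^{\delta+\delta^2}$ units of length. For a long path, the first possibility is unlikely when $\lambda$ is small, because each jump costs a factor $\lambda$. The second is unlikely for every $\lambda$. Indeed, each long stay requires a gap in a renewal process, which costs a factor of order $L^{1-\alpha}$, while there are only about $L^{(2d+1)\delta}$ choices per gap for its location. Hence lengths, and with them durations, are bounded. Section~\ref{sec;2} estimates the cost of the gaps and Section~\ref{sec;3} does the counting.

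\section{Gaps in the renewal processes}
\label{sec;2}

The moment assumption enters only through the lemma of this section. Its case $N=1$ is a standard estimate, versions of which appear in \cite{FMV} and \cite{FMUV}. Those papers also use the device of restarting at a renewal point.

\begin{def1}
\label{chain}
Let $L\ge1$. A sequence $(y_k,u_k)_{k=1}^N$, with $y_k\in\IZ^d$ and $0\le u_1<\dots<u_N$, is an {\em $L$-chain} if

{\rm (a)} $\cR_{y_k}\cap(u_k,u_k+L]=\emptyset$ for every $k$;

{\rm (b)} $\cR_{y_k}\cap(u_j,u_k]\ne\emptyset$ whenever $j<k$ and $y_j=y_k$.
\end{def1}

\begin{lemma}
\label{gaps}
There is a constant $C_0=C_0(\mu,\alpha)$ such that, for all $L\ge1$ and $N\ge1$, any given sequence $(y_k,u_k)_{k=1}^N$ is an $L$-chain with probability at most $(C_0L^{1-\alpha})^N$.
\end{lemma}

\begin{proof}
Different sites are independent, so we may assume that all the $y_k$ are equal. Write $\cR=\{S_m\colon m\ge1\}$ for the renewal process at this site, put $S_0=0$, and let $U=\sum_{m\ge0}P(S_m\in\cdot\,)$ be the renewal measure. Any interval of length one has $U$-measure at most $U([0,1])<\infty$, as one sees by restarting at the first $S_m$ in the interval. For $u\ge0$, decomposing according to the last $S_m\le u$ gives
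\begin{equation}
\label{onegap}
\begin{split}
P\big(\cR\cap(u,u+L]=\emptyset\big)&=\int_{[0,u]}\mu\big((L+u-v,\infty)\big)\,U(dv)\\
&\le U([0,1])\sum_{j\ge0}\mu\big((L+j,\infty)\big)\le C_0L^{1-\alpha},
\end{split}
\end{equation}
by Markov's inequality. This is the case $N=1$.

For $N\ge2$, let $\sigma$ be the first point of $\cR$ strictly after $u_{N-1}$. Whether the first $N-1$ terms form an $L$-chain is determined by $\cR\cap[0,\sigma]$, and (b) requires $\sigma\le u_N$. Given $\cR\cap[0,\sigma]$, the later points form a copy of $\cR$ shifted by $\sigma$. So on $\{\sigma\le u_N\}$ the conditional probability of (a) for $k=N$ is at most $C_0L^{1-\alpha}$, by \eqref{onegap} with $u=u_N-\sigma$. Induction on $N$ finishes the proof.
\end{proof}

\section{Lengths of paths}
\label{sec;3}

In this section we prove Theorem~\ref{thm1}. Set
$$
\delta=\min\Big\{1,\frac{\alpha-1}{2d+2}\Big\},\qquad \Gamma=\int_0^\infty e^{-s^\delta}\,ds<\infty .
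$$
Since $\delta\le1$, we have $(a+b)^\delta\le a^\delta+b^\delta$ for $a,b\ge0$.

\medskip

\noindent{\bf Notation.} A path $\gamma\colon[0,t]\to\IZ^d$ is c\`adl\`ag, so it has a finite number $n$ of jumps. We denote the jump times by $t_1<\dots<t_n$ and put $t_0=0$, $t_{n+1}=t$. For $0\le i\le n$, the $i$-th {\it stay} is at the site $x_i=\gamma(t_i)$ and has duration $s_i=t_{i+1}-t_i$.

\begin{def1}
\label{length}
The {\em length} of $\gamma$ is
$$
\ell(\gamma)=\sum_{i=0}^n\,(1+s_i^\delta).
$$
The path is {\em reduced} if $\cR_{x_i}\cap[t_{i+1},t_j)\ne\emptyset$ whenever $i<j$ and $x_i=x_j$.
\end{def1}

If this last condition fails for some $i<j$, then remaining at $x_i$ throughout $[t_i,t_j)$ gives a path with the same endpoints and fewer jumps. So a path to $(y,t)$ with the least possible number of jumps is reduced. Also $\ell(\gamma)\ge t^\delta$, by subadditivity. Therefore
\begin{equation}
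\label{alive}
\xi_t\ne\emptyset\quad\Longrightarrow\quad\text{there is a reduced path of length at least }t^\delta .
\end{equation}

We consider two families of events. For $K>0$ and an integer $n\ge0$, let $A_{K,n}$ be the event that some path $\gamma$ has exactly $n$ jumps and
$$
\ell(\gamma)\le K(n+1).
$$
For $L\ge1$ and an integer $N\ge1$, let $B_{L,N}$ be the event that some reduced path $\gamma$ has exactly $N$ stays of duration greater than $2L$ and
$$
\ell(\gamma)\le NL^{\delta+\delta^2}.
$$
In either case we call $\gamma$ a {\it witness} of the event.

\begin{prop}
\label{propkey}
There is a constant $C_1=C_1(\mu,\alpha,d)$ such that, for every $\lambda>0$ and all $K,n,L,N$ as above,

\smallskip
{\rm (i)} $P(A_{K,n})\le e^K\,(2d\,\Gamma e^K\lambda)^n$;

\smallskip
{\rm (ii)} $P(B_{L,N})\le (C_1L^{-\delta})^N$.
\end{prop}

We first deduce the theorem, and then prove the two bounds.

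\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\cL=\{L_0,2L_0,4L_0,\dots\}$, where $L_0\ge1$ is so large that
$$
C_1L_0^{-\delta}\le\frac12\qquad\text{and}\qquad\sum_{L\in\cL}4^\delta L^{-\delta^2}\le\frac12 .
$$
Put $K=2(1+(2L_0)^\delta)$, which does not depend on $\lambda$, and take $\lambda<\lambda_0:=(2d\,\Gamma e^K)^{-1}$. By Proposition~\ref{propkey},
$$
\sum_{n\ge0}P(A_{K,n})<\infty,\qquad
\sum_{L\in\cL}\sum_{N\ge1}P(B_{L,N})\le\sum_{L\in\cL}2C_1L^{-\delta}<\infty .
$$
By the Borel--Cantelli lemma, almost surely only finitely many of the events in these sums occur.

We claim that every reduced path is a witness of one of these events. Let $\gamma$ be reduced, with $n$ jumps and length $\ell$, and let $N_L$ be the number of its stays of duration greater than $2L$. Suppose that $\gamma$ is not a witness of any $B_{L,N}$ with $L\in\cL$. Then $N_L\le\ell\,L^{-\delta-\delta^2}$ for every $L\in\cL$. Each $s_i$ either is at most $2L_0$ or lies in $(2L,4L]$ for some $L\in\cL$, so
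$$
\ell\le(n+1)\big(1+(2L_0)^\delta\big)+\sum_{L\in\cL}(4L)^\delta N_L\le\frac{K(n+1)}2+\frac\ell2 .
$$
Thus $\ell\le K(n+1)$ and $\gamma$ is a witness of $A_{K,n}$, which proves the claim.

The witnesses of any single event have bounded length, by definition. Hence, almost surely, the lengths of all reduced paths are bounded, and \eqref{alive} gives $\tau^0<\infty$. We conclude that $\lambda_c\ge\lambda_0>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{propkey} (i) --- Paths with many jumps}
\label{ssec;3.1}

This bound involves only the Poisson processes. The case $n=0$ is trivial, so let $n\ge1$ and fix one of the $(2d)^n$ nearest neighbour walks $0=x_0,x_1,\dots,x_n$. A witness of $A_{K,n}$ that follows this walk provides times $0=t_0<t_1<\dots<t_n$ with
$$
t_i\in N_{x_{i-1},x_i}\quad(1\le i\le n),\qquad\sum_{i=0}^{n-1}(t_{i+1}-t_i)^\delta\le K(n+1).
$$
By the multivariate Mecke formula \cite[Chapter~4]{LP}, the increasing $n$-tuples with $t_i\in N_{x_{i-1},x_i}$ have intensity $\lambda^n\,dt_1\cdots dt_n$, whether or not the walk repeats an edge. The expected number of those satisfying the inequality above is therefore
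$$
\lambda^n\int_{(0,\infty)^n}\mathbf 1\Big\{\sum_is_i^\delta\le K(n+1)\Big\}\,ds
\le\lambda^n\int_{(0,\infty)^n}e^{K(n+1)-\sum_is_i^\delta}\,ds=e^K(\Gamma e^K\lambda)^n .
$$
Summing over the walks gives (i). \qed

\subsection{Proof of Proposition~\ref{propkey} (ii) --- Paths with many long stays}
\label{ssec;3.2}

This bound involves only the renewal processes. Write $r=L^{\delta+\delta^2}$. Let $\cS$ be the deterministic set of sequences $(y_k,u_k)_{k=1}^N$ such that, with $(y_0,u_0)=(0,0)$, we have $y_k\in\IZ^d$, each $u_k-u_{k-1}$ is a positive integer multiple of $L$, and
\begin{equation}
\label{cost}
\sum_{k=1}^N\Big(|y_k-y_{k-1}|+(u_k-u_{k-1})^\delta\Big)\le2Nr .
\end{equation}

We first show that on $B_{L,N}$ some element of $\cS$ is an $L$-chain. Take a witness $\gamma$, and let $i_1<\dots<i_N$ be the indices of its stays of duration greater than $2L$. Put $y_k=x_{i_k}$, and let $u_k$ be the multiple of $L$ that lies in $(t_{i_k},t_{i_k}+L]$. Then
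$$
t_{i_k}<u_k<u_k+L<t_{i_k+1}.
$$
So $0<u_1<\dots<u_N$, and condition (a) of Definition~\ref{chain} holds because a stay contains no renewal point of its site. Condition (b) holds because $\gamma$ is reduced and $[t_{i_j+1},t_{i_k})\subset(u_j,u_k]$ for $j<k$. To check \eqref{cost}, put $i_0=0$. For $1\le k\le N$ we have $|y_k-y_{k-1}|\le i_k-i_{k-1}$ and $u_k-u_{k-1}\le L+t_{i_k}-t_{i_{k-1}}$. By subadditivity,
$$
|y_k-y_{k-1}|+(u_k-u_{k-1})^\delta\le L^\delta+\sum_{i_{k-1}\le i<i_k}(1+s_i^\delta).
$$
The sum over $k$ is at most $NL^\delta+\ell(\gamma)\le2Nr$, as required.

It remains to count the elements of $\cS$. Comparing sums with integrals, and using $1\le r\le L^{2\delta}$, we get
$$
\sum_{z\in\IZ^d}e^{-|z|/r}\le(1+2r)^d\le3^dL^{2d\delta},\qquad
\sum_{m\ge1}e^{-(mL)^\delta/r}\le\frac{\Gamma\,r^{1/\delta}}{L}=\Gamma L^\delta .
$$
An element of $\cS$ is determined by its increments $(z_k,m_kL)$, and by \eqref{cost} these satisfy
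$1\le e^{2N}\prod_{k}e^{-|z_k|/r}\,e^{-(m_kL)^\delta/r}$. Summing over all possible increments gives
$$
\#\cS\le\big(e^2\,3^d\,\Gamma\,L^{(2d+1)\delta}\big)^N .
$$
Set $C_1=e^2\,3^d\,\Gamma\,C_0$. By Lemma~\ref{gaps} and a union bound,
$$
P(B_{L,N})\le\#\cS\cdot(C_0L^{1-\alpha})^N\le\big(C_1L^{(2d+1)\delta+1-\alpha}\big)^N\le(C_1L^{-\delta})^N,
$$
where the last step uses $(2d+2)\delta\le\alpha-1$. \qed

\end{document}
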